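# A cost function for pairwise clustering at the resolution limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal-similarity cost function for pairwise clustering is extended by letting each point choose the centre of its own neighbourhood. For $N$ points drawn from connected regions of arbitrary shape and given thickness in $D\ge2$ dimensions, the ground state is proved to identify these regions without error, with probability tending to one, once their separation exceeds an explicit value $\delta_c\propto(\ln N/N)^{2/(D+1)}$. It is then computed from the distance matrix in $O(N^3)$ operations. Earlier guarantees require a separation of order $(\ln N/N)^{1/D}$. No method can guarantee recovery below $8\delta_c/9$ in any dimension, or below $0.989\,\delta_c$ in the plane.

---

Clustering is the search for natural groups in unlabelled data. Parametric methods prescribe the form of the groups, while non-parametric ones regard them as dense connected regions of unknown shape. In pairwise clustering the only input is the matrix of dissimilarities, and the problem is often mapped onto a Potts model [1,2].

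Cost functions for pairwise clustering can be derived from probabilistic autoencoders [3]. Angelini, Nitti, Pellicoro and Stramaglia [4] maximized the mean similarity between input and output, and found in simulations that the resulting ground state picks out dense connected regions. They left open the use of adaptive similarities and the choice of the number of classes. Their cost has the form also known as average association, or kernel $K$-means [5]. With a fixed narrow kernel it is biased towards isolating density modes, and adaptive kernels have been proposed as a remedy [6]. Exact recovery has been proved for a variant built on diffusion distances [7].

A natural measure of the power of a method is the narrowest gap between clusters that it resolves. For density at least $\rho$, the reference scale is the connectivity length $\Delta_N=(\ln N/\rho N)^{1/D}$. Arias-Castro [8] proved that single linkage and spectral clustering are exact for gaps much wider than $\Delta_N$, and that this is nearly optimal for clusters with rough boundaries. The same scale governs density-based algorithms [9] and a recent analysis of nearest-neighbour graphs [10].

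The closest earlier work is that of Arias-Castro, Chen and Lerman [11]. Their higher-order similarities go below $\Delta_N$ for clusters thinner than $\Delta_N$, but still require $\Delta_N$ for thicker ones. The exponent $2/(D+1)$ is known in the estimation of convex or smooth supports [12]. There a ball of fixed radius must roll along the outside of the whole support, which excludes a vanishing gap.

The aim of this work is to show that thick clusters can be resolved far below $\Delta_N$. We give an adaptive version of the cost function of [4] whose ground state is exact for gaps much narrower than the distance between neighbouring points. We also show that its resolution is the best possible, up to a factor of at most $9/8$.

Let us first construct the cost function. An encoder assigns to each point $x_i$ a label $\sigma_i\in\{1,\dots,m\}$, giving classes of sizes $N_\alpha\ge1$. The Bayesian decoder returns a uniformly chosen point of the same class. The mean similarity between input and output is $-H_s/N$, where [4]

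$$H_s[\sigma]=-\sum_{\alpha=1}^m\frac1{N_\alpha}\sum_{i,j:\ \sigma_i=\sigma_j=\alpha}s_{ij}.\tag{1}$$

In [4], $s_{ij}$ is a decreasing function of the distance $d_{ij}$, so each point interacts with a region centred on itself. We let the centre move. Fix a radius $r$ and a margin $h$. Point $i$ may take any data point $k$ as its *anchor*, and its neighbourhood is then

$$\mathcal N_{ik}=\{j:\ d_{kj}<\max(d_{ki},r)+h\}.\tag{2}$$

This set contains $i$. Given anchors $k_1,\dots,k_N$, put $s_{ij}=1/|\mathcal N_{ik_i}|$ for $j\in\mathcal N_{ik_i}$ and $s_{ij}=0$ otherwise. Only the symmetric part of $s$ enters (1). Our hamiltonian is

$$H[\sigma]=\min_{k_1,\dots,k_N}H_s[\sigma].\tag{3}$$

The rows of $s$ sum to one, so $H\ge-m$. Equality holds exactly when every point has a neighbourhood contained in its own class. We call such a partition *unfrustrated*. Probing data with large balls is the idea behind alpha-shapes [13], and the role of $h$ recalls maximum margin clustering [14].

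We now specify the data. The points are drawn independently from a density $P_0$ on $\mathbb R^D$, with $D\ge2$, and $d_{ij}=|x_i-x_j|$. We write $P_0\in\mathcal M(R,\delta,\rho)$ if $P_0\ge\rho$ on $\Omega=\Omega_1\cup\dots\cup\Omega_q$ and $P_0=0$ elsewhere, where

$$\Omega_\alpha=\{x:\operatorname{dist}(x,K_\alpha)\le R\},\qquad \operatorname{dist}(\Omega_\alpha,\Omega_{\alpha'})\ge\delta\quad(\alpha\ne\alpha').$$

The cores $K_\alpha$ are arbitrary nonempty compact connected sets. No upper bound or continuity is required of $P_0$, and $q$ is unrestricted. The *true clusters* are the sets of data points lying in the $\Omega_\alpha$.

Let $\kappa$ be the volume of the unit ball of $\mathbb R^{D-1}$, and put

$$w=\int_{\mathbb R^{D-1}}(1-|\xi|^2)_+\,d\xi=\frac{2\kappa}{D+1},\qquad \mu=wN\rho\,R^{\frac{D-1}2}\delta^{\frac{D+1}2}.\tag{4}$$

To leading order, $\mu$ is the mean number of points, at density $\rho$, in the lens formed by two balls of radius $R$ that overlap by $\delta$.

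**Theorem 1.** *For $0<\epsilon<1/2$ there is a constant $C=C(D,\epsilon)$ with the following property. Let $P_0\in\mathcal M(R,\delta,\rho)$ with $\delta\le R/C$ and $\mu\ge1$, and take $r=(1-\epsilon)R$, $h=(1-\epsilon)\delta$. Outside an event of probability at most*

$$C\,\frac{N\delta}{R}\,\exp\left[-(1-\epsilon)^{D+1}\mu\right],\tag{5}$$

*all true clusters are nonempty, and a partition is unfrustrated if and only if its classes are unions of true clusters. In particular, the true partition is the unique ground state for $m=q$, and $q$ is the largest $m$ with ground-state energy $-m$.*

For the converse, define

$$g(\xi)=1-|\xi|^2+\left(|\xi|-1/\sqrt2\right)_+^2,\qquad w'=\int_{\mathbb R^{D-1}}g(\xi)_+\,d\xi .$$

**Theorem 2.** *Fix $D$ and $0<\gamma<1$. Let $R,\delta,\rho$ depend on $N$ so that $\rho(6R)^D\le1$, $\delta/R\to0$, $\mu\to\infty$ and*

$$\mu\le(1-\gamma)\frac{w}{w'}\ln\frac{N\delta}{R}.\tag{6}$$

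*For every clustering procedure there are densities in $\mathcal M(R,\delta,\rho)$, with $q=2$, under which the probability of returning the true partition tends to zero. This holds even if the procedure knows the coordinates and all the parameters.*

Take $R$ and $\rho$ fixed. At the relevant scale $\ln(N\delta/R)\sim\frac{D-1}{D+1}\ln N$, and equating this with $\mu$ gives

$$\boxed{\ \delta_c=\left[\frac{(D-1)\ln N}{2\kappa\,\rho\,R^{(D-1)/2}\,N}\right]^{2/(D+1)}\ }\tag{7}$$

By Theorem 1 with $\epsilon$ small, gaps of at least $\lambda\delta_c$ are resolved with probability tending to one for every $\lambda>1$. By Theorem 2, when $\rho(6R)^D\le1$ no method achieves this for $\lambda<\lambda_D=(w/w')^{2/(D+1)}$.

The two bounds are close. Since $g\le\frac32-\sqrt2|\xi|$, integration of this cone gives

$$\frac{w'}{w}\le\frac{3(D+1)}{4D}\left(\frac98\right)^{\frac{D-1}2}\le\left(\frac98\right)^{\frac{D+1}2}.$$

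Hence $\lambda_D\ge8/9$ in every dimension. Direct integration gives $\lambda_2=(512/529)^{1/3}>0.989$ and $\lambda_3=(24/25)^{1/2}>0.979$. The gain over the connectivity length is a power of $N$, since $\delta_c/\Delta_N\propto(\Delta_N/R)^{(D-1)/(D+1)}$.

*Proof of Theorem 1.* Put $\theta^2=\delta/R=h/r$, which we take small in terms of $D$ and $\epsilon$. The positive constants $c,C$ depend only on $D$ and $\epsilon$. The constants $A_1,A_2,A_3\ge1$ and those implied by $O(\cdot)$ are absolute. Balls $B(x,t)$ are open, and a region is *empty* if it contains no data point.

Let $\Gamma_\alpha$ be the closed $(R-r)$-neighbourhood of $K_\alpha$, and $\Gamma=\bigcup_\alpha\Gamma_\alpha$. Each $\Gamma_\alpha$ is compact and connected, and its closed $r$-neighbourhood is $\Omega_\alpha$.

Call a set $S$ of data points *saturated* if every $j\notin S$ has an anchor $k$ with $\mathcal N_{jk}\cap S=\emptyset$. In that case let $b_j$ be the point of the segment $[x_j,x_k]$ at distance $\min(d_{jk},r)$ from $x_j$. The triangle inequality gives

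$$|b_j-x_j|\le r,\qquad B(b_j,r+h)\ \text{contains no point of } S.\tag{8}$$

We shall show that, outside an event of probability (5), three properties hold for all $\alpha$:

- **(a)** The true partition is unfrustrated.
- **(b)** Some data point lies within $r/8$ of $\Gamma_\alpha$.
- **(c)** If a saturated set contains all the data in a ball $B(z_0,r/3)$ with $\operatorname{dist}(z_0,\Gamma_\alpha)\le r/2$, then it contains all the data in $\Omega_\alpha$.

These imply the theorem. By (a), any partition into unions of true clusters is unfrustrated. Conversely, suppose that $S$ and its complement are both saturated, as they are when $S$ is a class of an unfrustrated partition. Take $x_i$ as in (b). After exchanging the two sets if necessary, $i\in S$. Apply (8) to the complement, and put $z_0=x_i+(b_i-x_i)/3$. Then $B(z_0,r/3)\subset B(b_i,r)$ contains only points of $S$, and $\operatorname{dist}(z_0,\Gamma_\alpha)\le r/8+r/3<r/2$. By (c), the whole cluster lies in $S$. So no true cluster is split.

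*Anchors for the true partition.* Let $x_i\in\Omega_\alpha$, and write $x_i=z+\ell e$ with $z\in K_\alpha$, $0\le\ell\le R$ and $|e|=1$. Consider the cylinder in $\Omega_\alpha$ formed by the points

$$y=z+te+y_\perp,\qquad \epsilon R/4\le t\le\epsilon R/2,\qquad y_\perp\perp e,\qquad |y_\perp|\le\epsilon R\theta/2 .$$

From $\sqrt{a^2+b^2}\le a+b^2/(2a)$, $|\ell-t|\le R-t$ and $r\le R-t$, we get

$$|y-z|\le t+\epsilon\delta/2,\qquad \max(|y-x_i|,r)\le R-t+\epsilon\delta/2 .$$

Thus, if the anchor lies in the cylinder, the neighbourhood (2) lies in $B(z,R+\delta)$, which meets no other cluster.

The cylinder has volume $cR^D\theta^{D-1}$. Conditioning on $x_i$ and summing over $i$, property (a) fails with probability at most $CNe^{-c\mu/\theta^2}\le CN\theta^2e^{-\mu}$. The last step uses $\mu\ge1$ and the smallness of $\theta$.

*Empty regions.* From now on we use units with $r=1$, so that $h=\theta^2$. Put $\nu=N\rho\theta^{D+1}$; then $w\nu=(1-\epsilon)^D\mu$. A *frame* is a map

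$$\Phi(\xi,\tau)=p+\mathsf O(\theta\xi,\theta^2\tau),\qquad(\xi,\tau)\in\mathbb R^{D-1}\times\mathbb R,$$

where $\mathsf O$ is a rotation. Its origin is $p$, its axis is $n=\mathsf Oe_D$, and its Jacobian is $\theta^{D+1}$. Sets of frames are measured by Lebesgue measure in $p$ times normalized Haar measure in $\mathsf O$.

Fix $M,\eta,v>0$. A *void* is a pair $(\Phi,G)$, where $G\subset B(0,M)$ is compact with volume at least $v$, and $\Phi$ maps the open $\eta$-neighbourhood of $G$ onto an empty subset of $\Omega$. Its *companions* are the frames with origin in $\Phi(G)$ and axis within $\theta$ of the axis of $\Phi$.

**Lemma.** *Let $\mathcal F$ be a fixed Borel set of frames. The probability that some void has all its companions in $\mathcal F$ is at most $C(D,M,\eta,v)\,|\mathcal F|\,\theta^{-2D}e^{-\nu v}$.*

To prove this, fix a grid of cubes of diameter less than $\eta/2$. Consider the finitely many unions of cubes meeting $B(0,4M)$ whose total volume is at least $v$. Call a frame *marked* if it maps one of these unions onto an empty subset of $\Omega$. A fixed subset of $\Omega$ of volume $V$ is empty with probability at most $e^{-N\rho V}$. So the marked frames in $\mathcal F$ have expected measure at most a constant times $|\mathcal F|e^{-\nu v}$.

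Let $\Phi'$ be a companion of a void $(\Phi,G)$. The affine map $\Psi=\Phi'^{-1}\Phi$ preserves volume. The two off-diagonal blocks of $\mathsf O'^{T}\mathsf O$ have norm at most $\theta$, so all four blocks of the linear part of $\Psi$ have norm at most one. Hence $\Psi$ is 2-Lipschitz, and by symmetry so is its inverse.

Since $0\in\Psi(G)$, we have $\Psi(G)\subset B(0,4M)$. The cubes meeting $\Psi(G)$ lie in the image under $\Psi$ of the $\eta$-neighbourhood of $G$. Thus every companion is marked. The companions have measure at least $cv\,\theta^{D+1}\theta^{D-1}$, and Markov's inequality proves the lemma.

We apply the lemma twice. Put $T=|\Omega|\theta^{1-D}$. Since $\rho|\Omega|\le1$ and $\nu\ge c$, we have $T\le N\theta^2/\nu\le CN\theta^2$.

A *bulk void* has $M=90$, $\eta=1/(4A_2)$ and $v=4w$, with $A_2$ fixed below. Let $\mathcal F$ consist of all frames with origin in $\Omega$. As $|\Omega|\ge c$ and $4(D-1)\ge2D$, a bulk void exists with probability at most

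$$\min\{1,\ C(Te^{-w\nu})^4\}\le CTe^{-w\nu}.\tag{9}$$

For the second application consider the parabolic lens

$$\Pi=\{(\xi,\tau):\ -1+|\xi|^2/2<\tau<-|\xi|^2/2\},\qquad|\Pi|=w .$$

Fix a compact $G_*\subset\Pi$ of volume at least $(1-\epsilon)w$, and $\eta_*>0$ such that the closed $\eta_*$-neighbourhood of $G_*$ lies in $\Pi$. For $p\notin\Gamma$, let $e(p)$ be the unit vector pointing to $p$ from a measurably chosen nearest point of $\Gamma$. Let $\mathcal F_*$ consist of the frames with

$$1-A_3\theta^2<\operatorname{dist}(p,\Gamma)\le1,\qquad|n-e(p)|\le A_3\theta,$$

with $A_3$ fixed below. A *surface void* has $M=2$, $\eta=\eta_*$, $v=(1-\epsilon)w$, and all its companions in $\mathcal F_*$.

We use the classical fact that the volume of the $t$-neighbourhood of a compact set, divided by $t^D$, is nonincreasing in $t$. For a finite set this follows by contracting each Voronoi cell towards its centre, and the general case follows by approximation with finite nets. The allowed origins therefore have volume at most $DA_3\theta^2|\Omega|$, and $|\mathcal F_*|\le C|\Omega|\theta^{D+1}$. So a surface void exists with probability at most

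$$CTe^{-(1-\epsilon)w\nu}.\tag{10}$$

Both (9) and (10) are bounded by (5). Assume henceforth that neither kind of void exists. Then no ball of radius $1/24$ inside $\Omega$ is empty, since for small $\theta$ it would contain a bulk void. This proves (b).

*Saturated sets.* Let $S$ be as in (c). We may assume that it omits some data point. Define

$$U=\{b_j:j\notin S\},\qquad u(x)=\operatorname{dist}(x,U).$$

By (8), $u\le1$ at the data outside $S$ and $u\ge1+\theta^2$ at the data in $S$. Hence the layer

$$W=\{x:\ 1<u(x)<1+\theta^2\}$$

is empty. We show that this layer cannot enter the cluster far enough to cut off a point.

Suppose $u(z)=1+\ell$ with $1/4\le\ell\le1$, and let $b\in U$ be nearest to $z$. Choose a frame with axis $n=(b-z)/(1+\ell)$ and origin $z+\ell n$. For $x=\Phi(\xi,\tau)$ with $|(\xi,\tau)|\le100$,

$$\begin{aligned}|x-z|&=\ell+\theta^2\left(\tau+|\xi|^2/(2\ell)\right)+O(\theta^4),\\ |x-b|&=1+\theta^2\left(-\tau+|\xi|^2/2\right)+O(\theta^4).\end{aligned}\tag{11}$$

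Fix $A_1$ so that $|x-z|\le\ell+A_1\theta^2$ throughout this range. We shall also use, for unit vectors $e_1,e_2$, the identity

$$l_1l_2|e_1-e_2|^2=(l_1+l_2)^2-|l_1e_1+l_2e_2|^2.\tag{12}$$

It shows that two consecutive segments, with lengths in $[1/5,2]$, have directions differing by $O(\theta)$ whenever their total length exceeds the distance between the endpoints by $O(\theta^2)$.

*Step 1. No point $z$ satisfies*

$$1/4\le u(z)-1\le1-\operatorname{dist}(z,\Gamma_\alpha)-A_1\theta^2.\tag{13}$$

Suppose one does. The frame above then maps $B(0,100)$ into $\Omega_\alpha$. On this ball put $\tilde u=(u\circ\Phi-1)/\theta^2$. Since $1+\ell-|x-z|\le u(x)\le|x-b|$, Eq. (11) gives

$$-\tau-2|\xi|^2-O(\theta^2)\le\tilde u\le-\tau+|\xi|^2/2+O(\theta^2).\tag{14}$$

If $b'\in U$ is nearest to $x$, then $|x-z|+|x-b'|=1+\ell+O(\theta^2)$, whereas $|z-b'|\ge1+\ell$. By (12), the direction of $b'-x$ is within $O(\theta)$ of that of $x-z$, hence of $n$. So $\nabla u=-n+O(\theta)$ almost everywhere in this region. Consequently $\tilde u$ is Lipschitz with an absolute constant, which we call $A_2$. It is also 1-Lipschitz in $\tau$.

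For $|\xi|\le6$, Eq. (14) shows that $\tilde u>1$ at $\tau=-80$ and $\tilde u<0$ at $\tau=80$. The set

$$G=\{|\xi|\le6,\ |\tau|\le80,\ 1/4\le\tilde u\le3/4\}$$

therefore meets each of these vertical lines in length at least $1/2$. Thus $|G|\ge\kappa6^{D-1}/2\ge4w$. On the open $1/(4A_2)$-neighbourhood of $G$ we have $0<\tilde u<1$, so its image lies in $W\cap\Omega_\alpha$. This is a bulk void, a contradiction.

*Step 2. We have $u>2-A_1\theta^2$ on $\Gamma_\alpha$.*

First, $u(z_0)>5/4$. Otherwise, for some $b\in U$, the set $B(z_0,1/3)\cap B(b,1)\subset\Omega_\alpha$ would contain a ball of radius $1/24$. That ball would be empty, because the data in $B(z_0,1/3)$ belong to $S$ and those in $B(b,1)$ do not.

The closed $1/2$-neighbourhood of $\Gamma_\alpha$ is connected and contains $z_0$. By Step 1, $u$ never equals $5/4$ there, so $u>5/4$ throughout. For $z\in\Gamma_\alpha$ the left inequality in (13) thus holds, and the right one must fail.

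*Step 3. The set $S$ contains the whole cluster.*

If some $x_j\in\Omega_\alpha$ is not in $S$, then $\operatorname{dist}(U,\Gamma_\alpha)\le2$ by (8). Choose a closest pair $z\in\Gamma_\alpha$, $b\in U$. By Step 2, $|z-b|=1+\ell$ with $1-A_1\theta^2<\ell\le1$. The lens

$$\Lambda=B(z,\ell)\cap B(b,1+\theta^2)$$

lies in $W\cap\Omega_\alpha$. By (11), for small $\theta$ it contains the image of the $\eta_*$-neighbourhood of $G_*$. So $(\Phi,G_*)$ is a void.

Let $p\in\Phi(G_*)$, and let $z'$ be its chosen nearest point in $\Gamma$. Since $p\in\Omega_\alpha$, we have $z'\in\Gamma_\alpha$. Moreover,

$$|p-z'|<\ell,\qquad|p-b|<1+\theta^2,\qquad|z'-b|\ge1+\ell .$$

Hence $|p-z'|>1-(A_1+1)\theta^2$. By (12), $e(p)$ is within $O(\theta)$ of the direction of $b-p$, hence of $n$. For a large enough absolute constant $A_3$, all companions therefore lie in $\mathcal F_*$. This is a surface void, a contradiction. Property (c) and Theorem 1 follow. ∎

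*Proof of Theorem 2.* We use the standard device of independent random perturbations of a boundary [15]. Here they are arranged so that either cluster may own certain small regions.

Set $R=1$ and $\delta=\theta^2$, and write points as $(y,t)\in\mathbb R^{D-1}\times\mathbb R$. Fix a small $\beta\in(0,1/10)$. Constants may now depend on $D$, and $c$ also on $\beta$. Define $L\ge1$ by $6\rho(2L+4)^{D-1}=1$, and let $Q=[-L-1,L+1]^{D-1}$. The *sites* $y_a$ are the points of $10\theta\,\mathbb Z^{D-1}$ in $[-L,L]^{D-1}$. Their number is at least $c/(\rho\theta^{D-1})=cwN\delta/\mu$.

Put $z_a^\pm=(y_a,\pm(1-\beta\delta))$, and let the *needle* $J_a^\pm$ be the segment from $z_a^\pm$ to $(y_a,\pm2)$. Define two dented slabs,

$$K_0^\pm=\{y\in Q,\ 1+\delta/2\le\pm t\le2\}\setminus\bigcup_aB(z_a^\mp,2+\delta).$$

Draw independent fair signs $\omega_a$. The core $K^\pm$ is the union of $K_0^\pm$ and the needles $J_a^\pm$ with $\omega_a=\pm$.

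Each core is compact. It is also connected, being a union of vertical segments attached to the face $Q\times\{\pm2\}$. The two cores are at distance at least $2+\delta$. For two slabs, or a slab and a needle, this holds by construction. Opposite needles stand at different sites, so their squared distance is at least $4(1-\beta\delta)^2+100\delta>(2+\delta)^2$.

Let $\Omega_0$ be the closed unit neighbourhood of $K_0^+\cup K_0^-$. Let the *plug* $E_a^\pm$ be the closed unit neighbourhood of $J_a^\pm$ with $\Omega_0$ removed. The support is $\Omega_0\cup\bigcup_aE_a^{\omega_a}$, and $E_a^+$ is the mirror image of $E_a^-$.

To estimate the volume of $E_a^-$, write $y=y_a+\theta\xi$ and $t=\delta\tau$. The neighbourhood of $J_a^-$ lies over $Q$, in the region $t\ge-3$, $\tau\le\beta-|\xi|^2/2$. On the other hand, $\Omega_0$ contains $Q\times[-3,-(1+\beta)\delta]$. Hence $|\xi|<2$ on the plug, and plugs at different sites are disjoint.

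Over a position $\xi'$ with $|\xi'|\le\sqrt2$, only the dent of site $a$ matters, and the top of $K_0^-$ is at

$$t=-1+\delta\left(-1-\beta+|\xi'|^2/4\right)+O(\delta^2).$$

The unit balls centred on this column cover the vertical line over $\xi$, for $|\xi|<2$, from $t=-2$ up to

$$\tau=-1-\beta+|\xi'|^2/4-|\xi-\xi'|^2/2+O(\delta).$$

Choose $\xi'$ in the direction of $\xi$, with $|\xi'|=\min(2|\xi|,\sqrt2)$. Subtracting this height from $\beta-|\xi|^2/2$ leaves $g(\xi)+2\beta+O(\delta)$. Therefore

$$|E_a^\pm|\le\theta^{D+1}\left[w'+O(\beta+\delta)\right].\tag{15}$$

For small $\delta$, the overlap $I_a=E_a^+\cap E_a^-$ contains the set $\{|\xi|^2\le\beta,\ |\tau|\le\beta/4\}$. Indeed, this set lies within distance one of both tips $z_a^\pm$, while $|\tau|\ge1/2$ on $\Omega_0$. Hence $N\rho|I_a|\ge c\mu\to\infty$.

Give the chosen plugs density $\rho$, and spread the remaining mass uniformly over $\Omega_0$. By mirror symmetry, the density on $\Omega_0$ does not depend on the signs. It is at least $\rho$, because the support lies in a box of volume $6(2L+4)^{D-1}=1/\rho$. All these densities thus belong to $\mathcal M(1,\delta,\rho)$.

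Call a site *ambiguous* if its plug contains data, all of which lie in $I_a$. Let $Z$ be the number of ambiguous sites. All sign choices compatible with the data have the same likelihood. Given the data, the signs at ambiguous sites are therefore independent and fair, and flipping one of them moves the points of $I_a$ to the other cluster. At most two labellings describe any one partition. So every procedure succeeds with conditional probability at most $\min(1,2^{1-Z})$.

It remains to show that $Z\to\infty$ in probability. Condition on the signs, and let $Z_0$ count the sites for which $E_a^{\omega_a}\setminus I_a$ is empty. The probabilities $p_a=\rho|E_a^{\omega_a}\setminus I_a|$ tend to zero uniformly. By (6) and (15), for $\beta$ small enough and $N$ large, $Np_a\le(1-\gamma/2)\ln(N\delta)$. Since $\ln(N\delta)\ge\mu\to\infty$,

$$\langle Z_0\rangle=\sum_a(1-p_a)^N\ge\frac{c\,(N\delta)^{\gamma/3}}{\ln(N\delta)}\to\infty .$$

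The inequality $(1-p-p')^N\le(1-p)^N(1-p')^N$, applied to disjoint regions, gives both

$$\operatorname{Var}Z_0\le\langle Z_0\rangle,\qquad\langle Z_0-Z\rangle\le e^{-c\mu}\langle Z_0\rangle .$$

The inequalities of Chebyshev and Markov now give $Z/\langle Z_0\rangle\to1$ in probability. The success probability averaged over the signs tends to zero, and hence so does its minimum over the signs. ∎

We turn finally to the search for the ground state, which requires no annealing. For each $i$, start from the seed $S=\{j:d_{ij}<r/3\}$. Repeatedly add any point all of whose neighbourhoods (2) meet $S$. The process ends at a saturated set $S_i$. Retain $S_i$ if its complement is also saturated, and assign each point to the smallest retained set containing it.

When (a)–(c) hold, this returns the true partition. As shown above, every retained set is a union of true clusters. If $x_i$ is as in (b), its seed lies in cluster $\alpha$. By (a), no point of another cluster is ever added, and by (c), the whole of cluster $\alpha$ is reached. So $S_i$ equals that cluster, and (a) ensures that it is retained.

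To count operations, sort each row of the distance matrix once, and maintain the numbers $t_k=\min_{j\in S}d_{kj}$. Anchor $k$ keeps point $j$ out of $S$ exactly when $\max(d_{kj},r)+h\le t_k$. These points form an initial segment of row $k$, which shrinks as $S$ grows. Keep for each point a count of its remaining anchors. Each pair $(j,k)$ is discarded at most once, so a seed costs $O(N^2)$ operations, including the test of the complement. The total is $O(N^3)$, and neither $q$ nor $D$ is an input.

If $q\ge2$ is known, the margin need not be specified. An unfrustrated partition stays unfrustrated when $h$ decreases. On the event of Theorem 1, the true partition is therefore the partition into $q$ classes that remains unfrustrated up to the largest $h$.

To summarize, optimizing the centres of the neighbourhoods along with the labels gives a maximal-similarity cost function that provably identifies dense connected regions, together with their number. For clusters of given thickness, the gap needed for exact recovery falls from order $(\ln N/N)^{1/D}$ to the value (7). No procedure can lower this value by more than a factor $9/8$, or by more than $1.1\%$ in the plane.

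Some questions remain open. The exact threshold has not been located within the window from $\lambda_D\delta_c$ to $\delta_c$. The proofs assume Euclidean distances and no background points between the clusters, and the constant in (5) has not been evaluated. The behaviour of (3) on noisy data and at moderate sample sizes is still to be studied.
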